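\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{url}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cc}{\mathcal{C}}

\begin{document}

\title{A short proof that $\omega$-categorical dp-minimal groups are nilpotent-by-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaplan, Levi and Simon that
$\omega$-categorical dp-minimal groups are nilpotent-by-finite. Apart from
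elementary algebra, it uses only the Ryll-Nardzewski theorem and the
Baldwin--Saxl lemma.
\end{abstract}

\maketitle

\section{Introduction}

A model theoretic hypothesis on a group often does its work by restricting the
lattice of definable subgroups. This note concerns a case where the restriction
is very strong: in a group which is both $\omega$-categorical and dp-minimal,
the connected definable subgroups form a chain.

A structure is \emph{dp-minimal} if there do not exist formulas $\varphi(x,y)$
and $\psi(x,z)$, with $x$ a single variable, together with tuples $a_i,b_j$ and
elements $c_{i,j}$ ($i,j<\omega$) of an elementary extension, such that for all
$i,j,i',j'<\omega$,
\[
\varphi(c_{i,j},a_{i'})\iff i=i'
\qquad\text{and}\qquad
\psi(c_{i,j},b_{j'})\iff j=j'.
\]
Such structures are NIP; see \cite{Sim15} for both notions. A structure is
\emph{$\omega$-categorical} if its theory has a unique countable model up to
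isomorphism. We allow countable sets to be finite.

The main result of Kaplan, Levi and Simon
\cite[Theorem 2.11 and Corollary 2.12]{KLS16} says that an infinite
$\omega$-categorical dp-minimal group has an infinite $\emptyset$-definable
abelian subgroup, and is nilpotent-by-finite. Our purpose is to deduce both
statements directly from the chain property.

In Subsection \ref{sub:earlier} we describe the existing proofs and what we
borrow from them. Subsections \ref{sub:cat} and \ref{sub:dp} contain standard
material, and the proof is in Subsection \ref{sub:proof}.

\section{$\omega$-categorical dp-minimal groups}

\subsection{Earlier work}\label{sub:earlier}

An $\omega$-categorical group is known to be nilpotent-by-finite if it is stable
\cite{Fel78,BCM79}, if it is NSOP \cite{Mac88}, or if it is NIP with finitely
satisfiable generics \cite{Kru12}.

In the dp-minimal case, the proof in \cite{KLS16} has two parts. The first starts
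from the Hall--Kulatilaka--Kargapolov theorem, that an infinite locally finite
group has an infinite abelian subgroup. It attaches to each element $a$ a
subgroup $C^0(a)$ of finite index in its centralizer, shows that these subgroups
form a chain, and obtains a $\emptyset$-definable abelian subgroup by a case
analysis of the set $\{a\mid a\in C^0(a)\}$. The second part follows
\cite{Kru12}. It reduces to solvable groups by induction and Fitting's theorem,
and then quotes the theorem of Archer and Macpherson \cite{AM97}, that a solvable
$\omega$-categorical group is nilpotent-by-finite unless it interprets an
atomless Boolean algebra.

Stronger results have since been obtained with more machinery. Dobrowolski and
Wagner \cite{DW20} develop a theory of bilinear quasi-forms to show that
$\omega$-categorical NIP groups of finite burden are abelian-by-finite. Wagner's
preprint \cite{Wag24} shows that every dp-minimal group is nilpotent-by-finite,
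using generically stable $f$-generic types and Stonestrom's treatment of the
distal case \cite{Sto23}.

None of these theorems is used below. For the first part, we take the union of
\emph{all} connected abelian definable subgroups. This makes the analysis of the
groups $C^0(a)$ unnecessary. For the second part, we apply the chain property to
images of endomorphisms, and see in a few lines that a certain ring is an
integral domain. This replaces the reduction to solvable groups and the
Archer--Macpherson theorem.

The other ingredients are known. Lemma \ref{lem:component} is standard. Lemma
\ref{lem:chain} is Simon's observation that definable subgroups are comparable up
to finite index \cite[proof of Proposition 4.31]{Sim15}, applied to connected
subgroups; compare \cite[Main Lemma 2.15]{KLS16}. The passage from large finite
abelian subgroups to an infinite definable one is taken from Krupi\'nski
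\cite[proof of Proposition 3.1]{Kru12}. Letting an abelian group act on a minimal
module is the idea behind Zilber's field theorem, and the proof in \cite{Wag24}
also ends by counting roots of unity, there in a quotient of a ring of
quasi-endomorphisms.

\subsection{What $\omega$-categoricity provides}\label{sub:cat}

``Definable'' means definable with parameters. We write $C(A)$ for the
centralizer of $A$ in the ambient group $G$, and $Z(H)$ for the center of $H$.

By the Ryll-Nardzewski theorem (see \cite[Section 7.3]{Hod93}), a countable group
$G$, in the pure group language, is $\omega$-categorical iff $\Aut(G)$ has
finitely many orbits on $G^n$ for each $n<\omega$. Such a group has the following
properties.
\begin{enumerate}
\item For a finite tuple $c$, a subset of $G$ is $c$-definable iff it is
invariant under the automorphisms fixing $c$, and there are only finitely many
such subsets.
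\item In particular, the $\emptyset$-definable subgroups of $G$ are exactly the
characteristic ones, and they are finite in number.
\item $G$ is locally finite, since every element of $\langle c\rangle$ is
$c$-definable. It has finite exponent, since elements in the same orbit have the
same order.
\end{enumerate}

Let $\Cc$ be the class of countable $\omega$-categorical dp-minimal groups in the
pure group language. If $G\in\Cc$ and $N\leq G$ is characteristic, then $N$ and
$G/N$ are in $\Cc$. Indeed, $\Aut(G)$ acts on both with finitely many orbits on
$n$-tuples, and a witness to the failure of dp-minimality in either of them pulls
back to one in $G$.

\subsection{What dp-minimality and NIP provide}\label{sub:dp}

Fix $G\in\Cc$. As $G$ is NIP, it satisfies the Baldwin--Saxl lemma.

\begin{fact}[\cite{BS76}]\label{fact:BS}
For every formula $\varphi(x,y)$ there is $n<\omega$ such that the intersection
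of any finite family of subgroups of the form $\varphi(G,b)$ equals the
intersection of at most $n$ members of that family.
\end{fact}

A definable subgroup is \emph{connected} if it has no proper definable subgroup
of finite index. A nontrivial connected group is infinite, and the image of a
connected group under a definable homomorphism is connected.

\begin{lem}\label{lem:component}
Let $c$ be a finite tuple. Every $c$-definable subgroup $H\leq G$ has a connected
$c$-definable subgroup $H^0$ of finite index.
\end{lem}

\begin{proof}
Let $H^0$ be the intersection of the finitely many $c$-definable subgroups of
finite index in $H$. It is enough to show that $H^0\leq K$ whenever
$K=\varphi(G,b)$ is a subgroup of $H$ of finite index, say $k$.

Consider the family of all subgroups of index $k$ in $H$ of the form
$\varphi(G,b')$. By Fact \ref{fact:BS}, its finite intersections have index at
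most $k^n$ in $H$. One of largest index is then the intersection of the whole
family. This intersection is invariant under the automorphisms fixing $c$, so it
is $c$-definable, and therefore lies between $H^0$ and $K$.
\end{proof}

\begin{lem}\label{lem:chain}
The connected definable subgroups of $G$ are linearly ordered by inclusion.
\end{lem}

\begin{proof}
Suppose that $H$ and $K$ are connected and neither contains the other. Then
$H\cap K$ has infinite index in both. Choose $h_i\in H$ and $k_j\in K$
($i,j<\omega$) so that the cosets $h_iK$ are pairwise distinct, and so are the
cosets $Hk_j$. The element $h_ik_j$ lies in $h_{i'}K$ iff $i=i'$, and in
$Hk_{j'}$ iff $j=j'$. This contradicts dp-minimality.
\end{proof}

\subsection{Proof of the main result}\label{sub:proof}

\begin{thm}[Kaplan, Levi and Simon]\label{thm:abelian}
Every infinite $\omega$-categorical dp-minimal group $G$ has an infinite
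$\emptyset$-definable abelian subgroup.
\end{thm}

\begin{cor}[Kaplan, Levi and Simon]\label{cor:nilpotent}
Every $\omega$-categorical dp-minimal group $G$ has a $\emptyset$-definable
normal nilpotent subgroup of finite index.
\end{cor}

In both statements $G$ may be uncountable and may carry additional structure. The
hypotheses pass to the group reduct and the conclusions depend only on the theory
of $G$, so we may assume that $G\in\Cc$.

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
We first check that $G$ has arbitrarily large finite abelian subgroups. It has
arbitrarily large finite subgroups, and their orders involve only the primes
dividing the exponent of $G$. By Sylow's theorem, it has arbitrarily large
subgroups $P$ of prime power order. Let $A$ be a maximal abelian normal subgroup
of such a $P$. Then $C_P(A)=A$: otherwise the normal subgroup $C_P(A)/A$ of $P/A$
would contain a nontrivial central element $xA$ of $P/A$, and
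$\langle A,x\rangle$ would contradict maximality. So $P/A$ embeds in $\Aut(A)$,
whence $|P|\leq|A|!$ and the orders $|A|$ are unbounded.

By Fact \ref{fact:BS}, there is $n$ such that every finite abelian subgroup $A$
satisfies
\[
A\leq Z(C(A))=Z(C(\bar a))\qquad\text{for some }\bar a\in G^n.
\]
The size of $Z(C(\bar a))$ depends only on the orbit of $\bar a$ under $\Aut(G)$,
and there are finitely many orbits. Hence some $Z(C(\bar a))$ is infinite, and
$Z(C(\bar a))^0$ is an infinite connected abelian definable subgroup.

Now let $U$ be the union of all connected abelian definable subgroups of $G$. We
have just seen that $U$ is infinite. By Lemma \ref{lem:chain} it is the union of
a chain, so it is an abelian subgroup. It is invariant under $\Aut(G)$, so it is
$\emptyset$-definable.
\end{proof}

\begin{prop}\label{prop:center}
If $G\in\Cc$ is infinite and connected, then $Z(G)$ is infinite.
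\end{prop}

\begin{proof}
By Theorem \ref{thm:abelian}, we can choose $V$ minimal among the infinite
characteristic abelian subgroups of $G$. Then $V=V^0$ by minimality, so $V$ is
connected. We show that $V$ is central.

If it is not, then $G/C(V)$ is infinite, because $G$ is connected. Theorem
\ref{thm:abelian}, applied to this quotient, gives a characteristic subgroup $B$
of $G$ containing $C(V)$ such that $B/C(V)$ is infinite and abelian. Write $V$
additively, and let $R$ be the subring of $\End(V)$ generated by the maps
$v\mapsto bvb^{-1}$ for $b\in B$. Then $R$ is commutative, and $B/C(V)$ embeds in
its group of units.

\begin{claim*}
$R$ is an integral domain.
\end{claim*}

\begin{proof}
Each $r\in R$ is an integer combination of conjugations, so it is definable, and
$rV$ is a connected definable subgroup of $G$. By Lemma \ref{lem:chain}, any two
elements of $R$ can be named $r$ and $s$ so that $rV\subseteq sV$. Applying $r$
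and $s$ to this inclusion and using $rs=sr$, we get
\begin{equation}\label{eq:squares}
r^2V\subseteq rsV\subseteq s^2V.
\end{equation}

Let $I=\{r\in R\mid r^2=0\}$ and $W=\sum_{r\in I}rV$. By the second inclusion in
\eqref{eq:squares}, the product of any two elements of $I$ is zero, so $I$
annihilates $W$. Also, $W$ is characteristic in $G$: any $\sigma\in\Aut(G)$
preserves $V$ and $B$, so $r\mapsto\sigma r\sigma^{-1}$ preserves $R$ and $I$. If
some $r\in I$ were nonzero, then $rV$ would be infinite, being connected. We
would get $W=V$ by minimality, and so $rV=rW=0$, a contradiction. Thus $I=\{0\}$.

Finally, if $rs=0$ with $rV\subseteq sV$, then the first inclusion in
\eqref{eq:squares} gives $r\in I$, so $r=0$.
\end{proof}

Let $m$ be the exponent of $G$. The infinitely many elements of $B/C(V)$ give
distinct roots of $X^m-1$ in the integral domain $R$, which is impossible.
\end{proof}

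\begin{proof}[Proof of Corollary \ref{cor:nilpotent}]
The subgroup $H=G^0$ is characteristic and of finite index, and it is a connected
member of $\Cc$. The terms $Z_k(H)$ of its upper central series are
characteristic, so $Z_k(H)=Z_{k+1}(H)$ for some $k$. Then $H/Z_k(H)$ is a
connected member of $\Cc$ with trivial center. By Proposition \ref{prop:center}
it is finite, and hence trivial. So $H=Z_k(H)$ is nilpotent.
\end{proof}

\subsection{Concluding remarks}

\begin{rem}
Beyond NIP, dp-minimality enters only through Lemma \ref{lem:chain}, which is
applied once to abelian subgroups and once to images of commuting endomorphisms.
That lemma already fails for stable $\omega$-categorical structures. For example,
if $V$ is an infinite vector space over a finite field, then the two axes of
$V\times V$ are connected and incomparable.
\end{rem}

So the argument does not settle the following question of Krupi\'nski
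\cite{Kru12}, which as far as we know is still open.

\begin{problem}
Is every $\omega$-categorical NIP group nilpotent-by-finite?
\end{problem}

\begin{thebibliography}{BCM79}

\bibitem[AM97]{AM97}
Richard Archer and Dugald Macpherson.
\newblock Soluble omega-categorical groups.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 121(2):219--227, 1997.

\bibitem[BCM79]{BCM79}
Walter Baur, Gregory Cherlin, and Angus Macintyre.
\newblock Totally categorical groups and rings.
\newblock {\em J. Algebra}, 57(2):407--440, 1979.

\bibitem[BS76]{BS76}
John~T. Baldwin and Jan Saxl.
\newblock Logical stability in group theory.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 21(3):267--276, 1976.

\bibitem[DW20]{DW20}
Jan Dobrowolski and Frank~O. Wagner.
\newblock On $\omega$-categorical groups and rings of finite burden.
\newblock {\em Israel J. Math.}, 236(2):801--839, 2020.

\bibitem[Fel78]{Fel78}
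Ulrich Felgner.
\newblock $\aleph_0$-categorical stable groups.
\newblock {\em Math. Z.}, 160(1):27--49, 1978.

\bibitem[Hod93]{Hod93}
Wilfrid Hodges.
\newblock {\em Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem[KLS16]{KLS16}
Itay Kaplan, Elad Levi, and Pierre Simon.
\newblock Some remarks on dp-minimal groups.
\newblock 2016. \url{arXiv:1605.07867}.

\bibitem[Kru12]{Kru12}
Krzysztof Krupi\'nski.
\newblock On $\omega$-categorical groups and rings with NIP.
\newblock {\em Proc. Amer. Math. Soc.}, 140(7):2501--2512, 2012.

\bibitem[Mac88]{Mac88}
H.~Dugald Macpherson.
\newblock Absolutely ubiquitous structures and $\aleph_0$-categorical groups.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 39(156):483--500, 1988.

\bibitem[Sim15]{Sim15}
Pierre Simon.
\newblock {\em A Guide to NIP Theories}, volume~44 of {\em Lecture Notes in Logic}.
\newblock Cambridge University Press, 2015.

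\bibitem[Sto23]{Sto23}
Atticus Stonestrom.
\newblock On non-abelian dp-minimal groups.
\newblock 2023. \url{arXiv:2308.04209}.

\bibitem[Wag24]{Wag24}
Frank~O. Wagner.
\newblock dp-minimal groups.
\newblock 2024. \url{arXiv:2403.12111}.

\end{thebibliography}

\end{document}
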